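\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gate-Controlled Domain Wall Memories without a Critical Shift Current}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong pinning protects the data in a domain wall memory but raises the shift current, and uneven pinning causes shift faults. Hoque and Bhanja proposed magnetic topological insulator nanobars as pinning sites and showed by simulation that a current in a bar helps to depin one wall. This study treats the whole memory. A constant bar current cannot lower the worst-case critical current, because it opposes one of the two wall polarities. We give two gate sequences that remove this limit. The first uses one control line and shifts any data by exactly one site, with a wire current that is quadratic rather than linear in the pinning strength. The second uses no wire current, stores $1-2/L$ bits per bar with $L$ control lines, and places no upper limit on any pulse length. Both work in either direction and tolerate any prescribed spread of pinning strengths. We prove these statements from the one-dimensional Landau-Lifshitz-Gilbert field equation for weak pinning, with bounds independent of the data, the wire length, and the number of shifts.
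\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{omain} wall memories (DWMs) keep a string of bits in a ferromagnetic (FM) nanowire and move it past fixed access ports~\cite{parkin}. Pinning sites hold the walls between operations. In a correct shift, every wall leaves its site and stops at the next one. The current must therefore exceed the threshold of the strongest site, and it must end before the fastest wall overshoots. Better retention raises this current, while variation between sites narrows the timing window~\cite{roxy}.

Several methods ease the conflict. Resonant pulses lower the depinning current~\cite{thomas}, and very short pulses can give single-site steps, although within narrow windows~\cite{pivano}. Zhang \textit{et al.} follow a pulse above threshold with one below it, which carries stranded walls into the next site~\cite{hifi}. Voltage gates switch individual traps~\cite{bauer,frankenV}. Recent studies derive depinning fields for shaped wires~\cite{karakuts} and rectify radio-frequency currents into wall motion~\cite{fischer}. Other registers use fields alone. Broadbent's register carries one bit per period of a four-phase conductor pattern~\cite{broadbent}. Later designs rely on a one-way ratchet~\cite{frankenR}, a folded track in a rotating field~\cite{obrien}, or precession under shaped pulses~\cite{kim}.

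The closest work is that of Hoque and Bhanja~\cite{hoque}, who cross the nanowire with magnetic topological insulator (MTI) nanobars. Each bar pins a wall, and a current in the bar exerts a local field along the wire. Their simulations give critical currents of $5.1$ to $7.9\times10^{11}$~A/m$^2$ without bar current, and a reduction when the bar is driven. The reduction is shown for one head-to-head wall at one bar. Stored data also contain tail-to-tail walls, which the same field pushes backward.

This work shows how such gates can shift arbitrary data. Theorem~\ref{th:law} derives the motion of any number of walls from the Landau-Lifshitz-Gilbert (LLG) equation. Proposition~\ref{pr:dc} shows that constant gating gives no worst-case gain. Theorem~\ref{th:one} reduces the ratio of shift current to critical current to the order of the pinning strength, at one bit per bar. Theorem~\ref{th:two} reduces it to zero, at a density that approaches one bit per bar. We know of no earlier conductor-driven register on a straight wire that reaches this density in both directions without timed pulses. Nor do we know an earlier proof from the LLG equation that a DWM shifts arbitrary data correctly. All results are analytical, and their limits are set out in Section~\ref{sec:perf}.

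\section{Magnetic Topological Insulator Gates}

Spin-momentum locking turns a surface current in a topological insulator into a spin accumulation, which exerts field-like and damping-like torques on an adjacent ferromagnet~\cite{mellnik}. Let the wire lie along $e_1$, the bars along $e_2$, and the film normal along $e_3$. The spin polarization is then along $e_1$, and the two torques on the unit magnetization $m$ correspond to the field
\begin{equation}
h(x,t)\,(e_1+\lambda\, m\times e_1).
\end{equation}
Here $h$ is proportional to the bar current and vanishes outside the bars. The ratio $\lambda$ may be any fixed real number.

The interface also changes the magnetic constants of the wire. We model a pinning site as a region where the anisotropy and the exchange stiffness are lower than elsewhere, by fractions $\eps k(x)$ and $\eps a(x)$. The small parameter $\eps$ measures the pinning strength, and only the sum $\nu=k+a$ will enter the force on a wall.

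\section{Domain Wall Memory with MTI}

\subsection{Proposed Device Structure}

The wire has $N$ sites centered at $x_i=ip$. We take it to be periodic, which represents a long wire away from its ends. The function $\nu\ge0$ vanishes outside the sites $|x-x_i|\le d$, and
\begin{equation}
1\le\int_{x_i-d}^{x_i+d}\nu\,dx\le R .
\end{equation}
The sites may all have different shapes, and the spread $R$ may be any fixed number. A bit is the presence or absence of a wall at a site. A wall has polarity $s=+1$ if it is head-to-head and $s=-1$ if it is tail-to-tail. Its sense of rotation is arbitrary.

In \emph{Layout I}, the bars lie on the sites, as in~\cite{hoque}, and share one control line.

In \emph{Layout II}, bar $i$ covers $[x_i+d,\,x_{i+1}-d]$ and applies a uniform field $h_i$. The sites are the slots between the bars. This requires either bars that raise the anisotropy along the wire or slots that have been softened. Bars whose indices agree modulo $L$ share a line, where $L\ge4$ divides $N$.

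\subsection{Current-induced Domain Wall Motion}

Let $K$ be the easy-axis anisotropy and $A_{ex}$ the exchange stiffness. We measure length in wall widths $\sqrt{A_{ex}/K}$, field in units of $H_K=2K/\mu_0M_s$, and time in units of $1/\gamma\mu_0H_K$. The LLG equation with spin-transfer torques~\cite{thiaville} becomes
\begin{multline}
\alpha m_t+m\times m_t\\
=\Pi_m\big[m_{xx}-m_2e_2-(1+\kappa)m_3e_3+\eps f\big],
\label{eq:llg}
\end{multline}
\begin{multline}
f=-km_1e_1-(am_x)_x+h(e_1+\lambda m\times e_1)\\
-u(\beta m_x+m\times m_x)+r .
\label{eq:f}
\end{multline}
The operator $\Pi_m$ projects orthogonally to $m$. The damping $\alpha$, the hard-axis ratio $\kappa$, and the non-adiabatic coefficient $\beta$ are positive. The spin drift velocity $\eps u(t)$ is proportional to the wire current, and we write $j=2\beta u$.

The term $r(x,t)$ is any measurable field with $|r|\le\eta\le1$. It can represent roughness, crosstalk, or the stray field of other walls. We assume that $|k|$, $|a|$, $|a_x|$, $\nu$, $|h|$, and $|u|$ are at most some $M\ge1$. Pulse lengths are given in the slow time $\tau=\eps t/2\alpha$.

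\subsection{Shift Operations}
\label{sec:ops}

\emph{Sequence I.} The wire current is switched on below its critical value. The common line applies $h=g(x)$ and then $h=-g(x)$, where $g$ vanishes outside the sites and $\nu\le g\le M$. The gates are then switched off, and the current stays on until the walls arrive. The first pulse releases one polarity and the second releases the other. The final drift is the sub-threshold stage of~\cite{hifi}, but no stage above threshold precedes it.

\emph{Sequence II.} The wire current is zero. Suppose that sites $i+1$ and $i+2$ are empty. A \emph{move} at $i$ consists of two consecutive pulses,
\begin{equation}
(h_{i-1},h_i,h_{i+1})=
\begin{cases}
(-h_w,\ +h_s,\ +h_w)&\text{pulse A},\\
(-h_w,\ -h_s,\ -h_w)&\text{pulse B},
\end{cases}
\label{eq:move}
\end{equation}
repeated with period $L$ along the wire, with the other bars off. The strong level $h_s$ extracts a wall from site $i$ and pushes it through site $i+1$. The weak level $h_w$ delivers it to site $i+2$. A weak bar cannot extract a wall, so pulse B does not undo the work of pulse A.

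Data occupy sites $1,\dots,L-2$ modulo $L$. A shift consists of the moves at $i=L-2,L-3,\dots,1$, each of which empties the two sites needed by the next. Passing vacancies backward through a block is borrowed from electrode-per-bit charge-coupled memories~\cite{collins}. The new element is the move~\eqref{eq:move}, which transports walls of both signs without knowing which is present.

\section{Analytical Setup}

An undisturbed wall at $q$ has the profile
\[
w=(-s\tanh(x-q),\ \pm\sech(x-q),\ 0).
\]
Define its force as $F_s=-\int f\cdot w_x\,dx$, with $f$ evaluated at $w$ and $r$ omitted. The two cross products in~\eqref{eq:f} point along $e_3$ and drop out. Integrating the exchange term by parts gives
\begin{align}
F_s(q)&=j+P(q)+s\int h\,\sech^2(q-x)\,dx,\label{eq:F}\\
P(q)&=-\int\nu(x)\,T(q-x)\,dx,
\end{align}
where $T(y)=\tanh y\,\sech^2y$. The rigid-wall approximation~\cite{thiaville} suggests $dq/d\tau=F_s$. For a memory we need this law with an error that does not grow with the number of walls.

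Put $\ell=2\ln(1/\eps)$. Cut off the tails of $2\arctan e^y$ on $\ell-1\le|y|\le\ell$ to obtain a smooth nondecreasing function $\vartheta$, equal to $0$ for $y\le-\ell$ and to $\pi$ for $y\ge\ell$. This changes the function and its first three derivatives by $O(\eps^2)$. For centers $q_n$ and signs $\sigma_n=\pm1$, a \emph{wall pattern} is
\[
W=(\cos\Theta,\sin\Theta,0),\qquad \Theta_x=\sum_n\psi_n,
\]
where $\psi_n=\sigma_n\vartheta'(x-q_n)$ and $\Theta\in\pi\mathbb Z$ between walls.

A solution of~\eqref{eq:llg} means a strong solution, with $m_t$ and $m_{xx}$ locally square integrable in space and time. Our statements hold for every such solution on its interval of existence. Constants $C,c>0$ and the meaning of ``small $\eps$'' depend only on $\alpha,\kappa,\beta,\lambda,M,d,R$, unless a further fixed margin is named. They never depend on $N$, $p$, the data, or the elapsed time.

\begin{theorem}
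\label{th:law}
Let $\eps$ be small. Suppose that on every unit interval $m(\cdot,0)$ is within $\eps$ in $H^1$ of a wall pattern whose centers are at least $2\ell+2$ apart. Then there are continuous centers $q_n$, initially within $C\eps$ of the given ones, for which the following holds until two of them come within $2\ell+1$ of each other. On every unit interval, $m$ is within $C\eps$ in $H^1$ of the corresponding pattern. Moreover, for $\tau_1<\tau_2$,
\begin{multline}
\Big|q_n(\tau_2)-q_n(\tau_1)-\int_{\tau_1}^{\tau_2}F_{s_n}(q_n)\,d\tau\Big|\\
\le C\eps+(\pi\eta+C\eps)(\tau_2-\tau_1).
\label{eq:law}
\end{multline}
\end{theorem}

The proof uses the modulation method, which has been applied to one and two LLG walls~\cite{carbou,coteignat,coteferriere}. Weighted norms make it uniform in the number of walls, as in the theory of semilinear pulse patterns~\cite{zelik}.

\begin{proof}
\emph{Step 1: Equations for the error.} Extend all functions periodically to $\mathbb R$, and write
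\[
m=(\cos\phi\cos\theta,\ \cos\phi\sin\theta,\ \sin\phi).
\]
Set $v=\theta-\Theta$ and $z=(v,\phi)$. Choose the centers so that
\begin{equation}
\textstyle\int v\psi_n\,dx=0\quad\text{for all }n.
\label{eq:orth}
\end{equation}
The $\psi_n$ are supported in the disjoint intervals $I_n=[q_n-\ell,q_n+\ell]$, and $\int\psi_n^2=2+O(\eps^2)$. The conditions therefore decouple, and the implicit function theorem solves them while $z$ is small. Differentiating~\eqref{eq:orth} in $t$ gives
\begin{equation}
\textstyle\dot q_n\big(\int\psi_n^2-\int v\psi_n'\big)=-\int\theta_t\psi_n .
\label{eq:qdot}
\end{equation}

In the unit tangent frame $(e_\theta,e_\phi)$, Eq.~\eqref{eq:llg} reads
\begin{align}
\alpha\cos\phi\,\theta_t-\phi_t&=H_\theta+\eps f\cdot e_\theta,\label{eq:th}\\
\alpha\phi_t+\cos\phi\,\theta_t&=H_\phi+\eps f\cdot e_\phi,
\end{align}
where
\begin{align*}
H_\theta&=\cos\phi\,(\theta_{xx}-\sin\theta\cos\theta)-2\sin\phi\,\phi_x\theta_x,\\
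H_\phi&=\phi_{xx}+\sin\phi\cos\phi\,(\theta_x^2+\sin^2\theta-1-\kappa).
\end{align*}
Define $V=\cos2\Theta$, $\mathcal A=-\partial_x^2+V$, $\mathcal Lz=(\mathcal Av,(\mathcal A+\kappa)\phi)$, and
\[
Z=|z|+|z_x|+|z_{xx}|+|z_x|^2 .
\]
Both $\Theta_{xx}-\sin\Theta\cos\Theta$ and $\Theta_x^2-\sin^2\Theta$ are $O(\eps^2)$. For $|z|\le1$, Taylor expansion then gives
\begin{equation}
\begin{aligned}
|(H_\theta,H_\phi)+\mathcal Lz|&\le C(\eps^2+|z|Z),\\
|f[m]-f[W]|&\le CZ,
\end{aligned}
\label{eq:taylor}
\end{equation}
with the same $r$ in both values of $f$. Solving for the time derivatives yields
\begin{equation}
(\theta_t,\phi_t)=-\mathsf B\mathcal Lz+\Gamma,\quad
\mathsf B=\frac1{1+\alpha^2}\begin{pmatrix}\alpha&1\\-1&\alpha\end{pmatrix},
\label{eq:sys}
\end{equation}
where $|\Gamma|\le C\eps+C(\eps+|z|)Z$.

\emph{Step 2: A weighted energy.} Let $\rho=\sech(\delta(x-x_0))$, with $\delta\le1/4$ to be fixed. Until it is fixed, only constants marked $C_\delta$ depend on it. Write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the $L^2$, $H^1$, and $H^2$ norms with measure $\rho\,dx$. Put
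\begin{gather*}
X=\sup_{x_0}\|z\|_1,\qquad D=\|\mathcal Lz\|,\\
Q=\int\rho\,\big(|z_x|^2+V|z|^2+\kappa\phi^2\big)\,dx .
\end{gather*}
Note that $\sup|z|\le CX$. Since $|\rho'|\le\delta\rho$, we have, with $y=x-q_n$,
\begin{equation}
|\rho(q_n)/\rho(x)-1|\le\delta|y|e^{|y|/4}.
\label{eq:rho}
\end{equation}
The same bound holds for $\sqrt\rho$, while $|\psi_n|\le Ce^{-|y|}$.

The P\"oschl-Teller operator $-\partial_y^2+1-2\sech^2y$ has spectrum $\{0\}\cup[1,\infty)$ and ground state $\sech y$. Take a partition $\chi_\infty^2+\sum\chi_n^2=1$ with gradients $O(1/\ell)$, where $\chi_n$ is supported in $I_n$ and equals $1$ for $|y|\le\ell/2$. Splitting the form $\int(\xi_x^2+V\xi^2)$ over this partition costs $O(\ell^{-2})\int\xi^2$. Up to $O(\eps^2)$, $V$ equals $1-2\sech^2y$ on $I_n$ and $1$ on the support of $\chi_\infty$. Also, $\chi_n\sech y-|\psi_n|$ has $L^2$ norm $O(\eps)$. Hence, for small $\eps$ and all $\xi\in H^1(\mathbb R)$,
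\begin{align*}
\textstyle\int(\xi_x^2+V\xi^2)&\ge\textstyle-\frac\kappa2\int\xi^2,\\
\textstyle\int(\xi_x^2+V\xi^2)&\ge\textstyle\frac34\int\xi^2-\sum_n\big(\int\xi\psi_n\big)^2 .
\end{align*}

Apply the first bound to $\sqrt\rho\,\phi$ and the second to $\sqrt\rho\,v$. By~\eqref{eq:orth} and~\eqref{eq:rho}, the sum is at most $C\delta^2\|v\|^2$. Thus $Q\ge c\|z\|^2-C\delta\|z\|_1^2$. Adding a small multiple of the bound $Q\ge\|z_x\|^2-\|z\|^2$ gives, for small $\delta$,
\begin{equation}
c\|z\|_1^2\le Q\le C\|z\|_1^2 .
\label{eq:coer}
\end{equation}
Integration by parts gives $Q\le D\|z\|+\delta\|z\|_1^2$. Therefore $\|z\|_1\le CD$, and then $\|z\|_2\le CD$.

On each unit interval $I$, the Sobolev inequality gives $\int_I|z_x|^4\le CX^2\|z\|_{H^2(I)}^2$. Summing with weights shows that $\|Z\|\le CD$ when $X\le1$. Consequently,
\begin{equation}
\|\Gamma\|\le C_\delta\eps+C(\eps+X)D.
\label{eq:Gamma}
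\end{equation}

\emph{Step 3: The error stays small.} Put $S=-\Theta_t=\sum\dot q_n\psi_n$, so that $v_t=\theta_t+S$ and $|V_t|\le2|S|$. For small $X$, Eq.~\eqref{eq:qdot} and the Cauchy-Schwarz inequality give
\[
\rho(q_n)\dot q_n^2\le C\int_{I_n}\rho\,\theta_t^2 .
\]
Hence $\|S\|$ and $\|z_t\|$ are at most $C(D+\|\Gamma\|)$. Now
\begin{multline*}
\tfrac12\dot Q=-\frac{\alpha D^2}{1+\alpha^2}+\int\rho\,\mathcal Lz\cdot\Gamma+\int\rho S\mathcal Av\\
-\int\rho' z_x\cdot z_t+\tfrac12\int\rho V_t|z|^2 .
\end{multline*}
The last two terms are at most $C(\delta+X)D(D+\|\Gamma\|)$. The term containing $S$ equals
\[
\sum_n\dot q_n\Big[\int(\rho-\rho(q_n))\psi_n\mathcal Av+\rho(q_n)\int v\,\mathcal A\psi_n\Big].
\]
The function $\mathcal A\psi_n$ is $O(\eps^2)$. It is supported in the two cutoff intervals, where $\rho(q_n)/\rho\le\eps^{-1/2}$. With~\eqref{eq:rho}, the sum is therefore at most $C(\delta+\eps)D(D+\|\Gamma\|)$.

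Fix $\delta$ small. By~\eqref{eq:Gamma} and Young's inequality, there is a constant $X_*>0$ such that
\begin{equation}
\dot Q\le-cD^2+C\eps^2\quad\text{while }X\le X_* .
\label{eq:gron}
\end{equation}
Since $Q\le CD^2$ and $Q(0)\le C\eps^2$, Gr\"onwall's inequality gives $Q\le C\eps^2$ for every $x_0$. So $X\le C\eps$, and by continuity $X$ never reaches $X_*$. This proves the first claim.

\emph{Step 4: Motion of the centers.} Take a time interval of length at most one, and let $x_0$ be the initial value of $q_n$ on it. Eq.~\eqref{eq:gron} gives $\int D^2dt\le C\eps^2$. While $|q_n-x_0|\le1$, we have $|\dot q_n|\le C(D+\eps)$. Thus $q_n$ stays within $C\eps$ of $x_0$ on this interval.

Multiply~\eqref{eq:th} by $\psi_n$ and integrate in $x$. Use~\eqref{eq:qdot}, \eqref{eq:taylor}, $X\le C\eps$, and $\psi_ne_\theta=W_x+O(|z||\psi_n|)$ on $I_n$. The result is
\[
2\alpha\dot q_n+\frac d{dt}\int\phi\psi_n=-\eps\int_{I_n}f[W]\cdot W_x+O(\eps^2+\eps D).
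\]
The first term on the right is $\eps F_{s_n}+O(\eps^2)$, apart from the contribution of $r$. That contribution is at most $\eps\eta\int|\psi_n|=\eps\pi\eta$. Integrate in time and sum over consecutive intervals. The term $\int\phi\psi_n=O(\eps)$ telescopes, and~\eqref{eq:law} follows.
\end{proof}

We use two consequences of~\eqref{eq:law} and their mirror images. Suppose that $F_s\ge F_0>\pi\eta+C\eps$ on an interval of positions.
\begin{enumerate}
\item[(R1)] A wall that remains in the interval for a time $\tau$ advances by at least $(F_0-\pi\eta-C\eps)\tau-C\eps$.
\item[(R2)] The wall cannot cross backward over any part of the interval longer than $C\eps$.
\end{enumerate}
The second statement follows by applying the first to such a crossing.

\section{Results and Discussion}

From now on, $p\ge10\ln(1/\eps)$. A separation of $p/2$ between walls then keeps Theorem~\ref{th:law} in force. Sites and bar edges more than $p/3$ from a wall change its force by $o(\eps)$ in total. We omit these terms, since the error $C\eps$ in~\eqref{eq:law} absorbs them.

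\subsection{Domain Wall Pinning}

Write $y=q-x_i$. Call $|y|\le d+\frac12$ the \emph{core} of site $i$, and call the two intervals $d+\frac12\le|y|\le d+1$ its \emph{rims}. The function $T$ has a single maximum on $y>0$, and $T(\frac12)>T(1)$. On the rims, $P$ therefore points inward with magnitude at least
\begin{equation}
b=T(2d+1)<0.32 .
\end{equation}

Suppose that the current and the gates together exert at most $b/2$ on the rims, and that $\pi\eta\le b/4$. By (R2), a wall that has reached the core then stays in $|y|<d+1$. We call such a wall \emph{stored}. The initial state is always as in Theorem~\ref{th:law}, with the centers in the cores of distinct sites.

The pinning potential is $U(q)=-\frac12\int\nu\sech^2(q-x)\,dx$. The critical current without gating is $j_c=\max(-P)\ge b$. A site of strength $\int\nu$ has depth at most $\frac12\int\nu$ and rim force at least $b\int\nu$. Thus $j_c$ is at least $2b$ times the depth of the deepest well. This is the trade-off between retention and current.

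\subsection{Depinning of Domain Walls}

\begin{proposition}
\label{pr:dc}
Let $\eta=0$, and let $j$ lie below $j_c$ by a fixed margin. For small $\eps$ and any time-independent gate field $h(x)$, there is a point that walls of one of the two polarities cannot pass in the forward direction.
\end{proposition}

\begin{proof}
By~\eqref{eq:F}, $F_++F_-=2(j+P)$. At a maximum point of $-P$, one of the two forces is at most $j-j_c$. The forces are Lipschitz in $q$, with a constant set by $M$. That force therefore stays below $(j-j_c)/2$ on an interval of fixed length, and the mirror image of (R2) applies.
\end{proof}

This agrees with the reduction found in~\cite{hoque} for a single polarity, but it shows that the reduction does not extend to data. Reversing the gate once is enough to remove the obstacle.

\begin{theorem}
\label{th:one}
There is a constant $C_1$ such that the following holds in Layout I for small $\eps$. Let
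\begin{gather*}
\max(C_1\eps,\,20\pi\eta)\le j\le b/2,\\
Y=d+\tfrac12\ln(80M/j),\qquad p\ge50(Y+1).
\end{gather*}
In Sequence I, let each gate pulse last between $3(Y+1)/j$ and $p/(10j)$. Let the current then continue for any time of at least $2p/j$. Then every stored wall becomes stored at the next site, and no wall is created or destroyed. Reversing the current reverses the shift. Any succession of such shifts is carried out correctly.
\end{theorem}

\begin{proof}
Choose $C_1$ so that the rate error $C\eps$ in~\eqref{eq:law} is at most $j/40$. We need two force bounds.

First, suppose that a wall is at a distance $|y|\ge Y$ from the nearest site. The gate and the pinning together exert at most
\[
2M\big(1-\tanh(|y|-d)\big)\le4Me^{-2(|y|-d)}\le j/20 .
\]
In this \emph{free zone}, the wall advances at a rate between $7j/8$ and $9j/8$, up to an additive $C\eps$ in position.

Second, if $sh=g$, then at every position
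\[
F_s=j+\int\big[g-\nu\tanh(q-x)\big]\sech^2(q-x)\,dx\ge j .
\]
A pulse of this favorable sign advances the wall by at least $\frac{21}8(Y+1)-C\eps$, which exceeds $2(Y+1)$.

\emph{Release.} Measure $y$ from the starting site, and note that $Y>d+1$. A wall with $s=+1$ ends the first pulse beyond $Y+1$, and by (R2) it cannot return to $Y$ during the second. A wall with $s=-1$ cannot fall below $-Y-1$ during the first pulse, again by (R2). The second pulse takes it beyond $Y+1$.

The upper bound on the free-zone rate keeps both polarities at
\[
y\le Y+9p/40+C\eps\le p/4
\]
throughout the two pulses. Neither therefore meets the next gate while it is on.

\emph{Capture.} With the gates off, the next site attracts the wall until it reaches the core. Thus $F_s\ge19j/20$ on $[Y,\,p-d-\frac12]$, and by (R1) the wall arrives within a time $2p/j$. Since $j\le b/2$, it is then stored, whether the current stays on or not.

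\emph{Separation.} During the pulses, all offsets $y$ lie in $[-Y-1,\,p/4]$. At a time $\tau$ after the pulses, every offset satisfies
\begin{align*}
y&\ge\min(p,\,7j\tau/8)-(Y+1),\\
y&\le\min(p,\,p/4+9j\tau/8)+2(Y+1).
\end{align*}
The difference of the two minima is largest at $j\tau=2p/3$, where it equals $5p/12$. Any two offsets thus differ by at most $5p/12+3p/50<p/2$. The walls stay more than $p/2$ apart, so Theorem~\ref{th:law} never ceases to apply, and it excludes creation and annihilation.

The final state is again stored, which gives the claim for repeated shifts. The reverse shift is the mirror image, with the polarities exchanged.
\end{proof}

The physical wire current is proportional to $\eps j$. For $\eta=O(\eps)$, it can therefore be of order $\eps^2$, whereas the critical current is of order $\eps$. The gate amplitude does not have to grow as $j$ falls.

At fixed damping, small $\eps$ makes the walls overdamped. In low-damping wires, inertia can carry a wall past a site~\cite{pivano}. The next result treats this effect in the usual massive-wall model, which we take as given rather than derive from~\eqref{eq:llg}.

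\begin{proposition}
Let a single wall obey $\mu q''+q'=F_s$, with any mass $\mu>0$, where primes denote $d/d\tau$. Take a sufficiently small constant $j>0$, sufficiently long gate pulses, and then $p$ sufficiently large. Under Sequence I, a wall of either polarity that starts at rest in one core settles in the next.
\end{proposition}

\begin{proof}
We have $|q'|\le\sup|F_s|\le j+4M$. Hence~\eqref{eq:law} holds with its right side replaced by $\sigma=2\mu(j+4M)$. The release argument applies with $Y+\sigma+1$ in place of $Y+1$.

Now measure $y$ from the next site. For large $p$, the wall crosses a long free zone and reaches $y=-Y$ with the gates off and $0<q'\le2j$. Its energy $E=\frac12\mu q'^2+U-jy$ is then at most $2\mu j^2+jY$, which tends to zero with $j$. Afterward $E'=-q'^2$.

The wall next enters $|y|\le d+1$, where $-U\ge U_0=\frac12\sech^2(2d+1)$. Suppose that $E\ge-\sqrt j$ for as long as it is there. For small $j$, this gives $\mu q'^2\ge U_0$. The wall then crosses the interval and loses the energy $\int q'\,dy\ge2\sqrt{U_0/\mu}$, which contradicts $E\ge-\sqrt j$.

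So $E$ falls below $-\sqrt j$ inside that interval. The wall cannot then reach $y=\pm Y$, where $U-jy\ge-j(Y+1)>-\sqrt j$. By LaSalle's principle it approaches rest points, at which $|P|=j$ and $|U|\ge\sqrt j-jY$. For $d+\frac12\le|y|\le Y$, we have $|P|\ge2\tanh(\frac12)|U|$, up to terms that vanish as $p\to\infty$. For small $j$, these rest points must therefore lie inside the core.
\end{proof}

\subsection{Shifting without Wire Current}

\begin{theorem}
\label{th:two}
In Layout II, let $j=0$ and
\[
h_w=b/4,\quad (2R+3)e^{4d}\le h_s\le M,\quad \pi\eta\le h_w/4 .
\]
Let every pulse of Sequence II last for any time of at least $3p/h_w$. For small $\eps$, its $2(L-2)$ pulses translate every stored pattern on sites $1,\dots,L-2$ modulo $L$ by exactly two sites. No wall is created or destroyed. The mirror sequence shifts in the opposite direction. With the sites relabeled after each shift, any succession of shifts is carried out correctly.
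\end{theorem}

\begin{proof}
Bar $i$ exerts the force $sh_iG_i$, where
\[
G_i(q)=\tanh(q-x_i-d)-\tanh(q-x_{i+1}+d).
\]
We have $G_i\ge0$ and $\sum_iG_i\le2$, and $G_i\ge1$ on the bar itself. Consider the move at $i$. Every site other than $i$ and $i+1$ modulo $L$ touches only weak or idle bars. These exert at most $2h_w=b/2$, so walls stored there remain stored. This includes a wall delivered to site $i+2$.

\emph{A forward force along the whole path.} Suppose that $s(h_{i-1},h_i,h_{i+1})=(\pm h_w,h_s,h_w)$. Since $L\ge4$, bar $i+2$ is off. We claim that
\begin{equation}
F_s\ge h_w\quad\text{on }[x_i-d-\tfrac54,\ x_{i+2}-d-\tfrac12].
\label{eq:push}
\end{equation}
We have $|T|\le\sech^2\le2(1-\tanh)$, and the logarithmic derivative of $1-\tanh$ is at least $-2$. With $y=q-x_{i+1}$, the magnitude of the force from site $i+1$ is therefore at most
\[
2R\big(1-\tanh(y-d)\big)\le2Re^{4d}\big(1-\tanh(y+d)\big).
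\]
From the middle of bar $i$ onward, the right side is $2Re^{4d}G_i$. The mirror bound holds for site $i$. A part $2Re^{4d}$ of $h_s$ thus offsets both sites, and at least $3e^{4d}$ is left.

On $[x_i-d-\frac54,\ x_{i+1}+d+\frac54]$,
\[
G_i\ge1-\tanh(2d+\tfrac54)\ge e^{-4d-5/2}.
\]
The remaining part of $h_s$ gives at least $3e^{-5/2}>0.24>3h_w$ there, and bar $i-1$ subtracts at most $2h_w$. Farther to the right, the wall is on bar $i+1$, which gives at least $h_w$, and site $i+2$ attracts it. This proves~\eqref{eq:push}.

\emph{Polarity $s=+1$.} In pulse A, Eq.~\eqref{eq:push}, (R1), and (R2) move the wall at a rate of at least $3h_w/4-C\eps$. It covers the distance $2p+O(1)$ to the core of site $i+2$ within the time $3p/h_w$. It remains stored there during pulse B.

\emph{Polarity $s=-1$.} In pulse A, bar $i$ pushes the wall left and bar $i-1$ pushes it right. Put $y=q-x_i$ and $Y_1=d+1+\frac12\ln(4h_s/h_w)$. Then
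\begin{align*}
F_-&\ge h_w-2h_se^{-2Y_1}\ge h_w/2&&\text{on }[-Y_1-1,-Y_1],\\
F_-&\le-h_s+2h_w&&\text{on }[d+1,d+2].
\end{align*}
By (R2), the wall stays in $[-Y_1-1,\,d+2]$, however long pulse A lasts. In pulse B, Eq.~\eqref{eq:push} applies to this wall. The bound extends left to $y=-Y_1-2$, because bar $i-1$ supplies $h_w$ there and the other forces are nonnegative. The wall therefore reaches the core of site $i+2$ within the pulse.

If site $i$ is empty, no wall changes site. In all cases the walls remain $p-O(1)$ apart, so Theorem~\ref{th:law} applies throughout. The order of moves in Section~\ref{sec:ops} completes the shift.
\end{proof}

The bound on $h_s$ is conservative. For a narrow slot of unit strength, with $\zeta=\tanh(q-x_i)$, Eq.~\eqref{eq:F} reduces to
\[
F_s=s\big[h_{i-1}(1-\zeta)+h_i(1+\zeta)\big]-\zeta(1-\zeta^2).
\]
Pushing a wall through such a slot requires
\[
h_s>(1+\zeta)\big[\zeta-h_w/(1-\zeta)\big]\quad\text{for }|\zeta|<1 .
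\]
The bracket is at most $1-2\sqrt{h_w}$. For $h_w=1/8$, the value $h_s=0.6$ therefore suffices for this step. It is about three times the uniform depinning field $1/(3\sqrt3)$.

The number of pulses grows with $L$. For sequences whose outcome does not depend on pulse length, this cannot be avoided.

\begin{proposition}
Suppose that each pulse acts on a lone wall of a given polarity through an order-preserving map $\Phi$ of site indices, with $\Phi(i+N)=\Phi(i)+N$. Suppose also that doubling its length changes nothing, so that $\Phi\circ\Phi=\Phi$. If $N_0<N$ of the sites may hold a wall, then a shift by two sites takes at least $2N_0/(N-N_0)$ pulses.
\end{proposition}

\begin{proof}
Each nonempty fiber of $\Phi$ is an interval that contains its own image. A position in a fiber of $n$ sites thus moves by at most $n-1$. The $N_0$ possible positions must lie in different fibers, or two of them would merge for good. Their total advance in one pulse is at most $N-N_0$, and the required total is $2N_0$.
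\end{proof}

For $N_0/N=1-2/L$, this bound is $L-2$. Sequence II is within a factor of two of it.

\subsection{Performance of the FM-MTI DWM}
\label{sec:perf}

\begin{table*}[t]
\centering
\caption{Comparison Between Shift Methods.}
\label{tab:comp}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Metric & Constant gate~\cite{hoque} & Two-stage current~\cite{hifi} & Four-phase~\cite{broadbent} & Sequence I & Sequence II\\ \hline
Peak wire current / critical current & $\ge1$ (Proposition~\ref{pr:dc}) & $\ge1$ & $0$ & $O(\eps+\eta)$ & $0$\\ \hline
Bits per site or conductor & $1$ & $1$ & $1/4$ & $1$ & $1-2/L$\\ \hline
Pulses with an upper time limit & Shift pulse & First stage & None & Gate pulses & None\\ \hline
\end{tabular}
\end{table*}

Table~\ref{tab:comp} compares the two sequences with the closest methods, for arbitrary data. Sequence I keeps the layout and density of~\cite{hoque}. Sequence II with $L=16$ stores $7/8$ of a bit per conductor, which is $3.5$ times the four-phase value. In both, the storage wells are left unchanged, and stronger or less uniform pinning is met by a larger gate amplitude. No site needs individual calibration.

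These gains cost time. At a given pitch, the Joule heat in the wire per shift in Sequence I can be made proportional to $j$, while the duration grows as $1/j$. The bars also dissipate power, so we claim no gain in speed or total energy.

The proofs have further limits. The model is one-dimensional and at zero temperature, and long-range stray fields enter only through the bound on $r$. The required pitch is many wall widths, so the densities above are counts per bar and not per unit area. The admissible range of $\eps$ depends on the damping and has not been computed. In particular, we have not shown that it includes the interface simulated in~\cite{hoque}, which has a 35\% change in exchange and an easy axis tilted by $45^\circ$. We therefore quote no current density for that device.

\section{Activation Function by an FM-MTI Device}

The device in~\cite{hoque} realizes a two-level threshold function and leaves finer control to future work. Notched wires offer more levels, but each step then depends on the depinning current of a notch~\cite{bandekar}. Theorem~\ref{th:one} removes this dependence.

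Place a read port over $[x_0,x_{n_r}]$, and start a head-to-head wall at site $0$. Keep all other walls away from the port. Apply one forward shift for each positive input unit and one backward shift for each negative unit. If the signed total is $n$, the wall ends within $d+1$ of $x_n$. By Theorem~\ref{th:law}, the mean of $(1+m_1)/2$ under the port is
\begin{equation}
\min\Big(1,\max\Big(0,\frac n{n_r}\Big)\Big)+O\Big(\frac1{n_rp}+\eps\Big).
\end{equation}
A tunnel conductance that is linear in this mean gives a clipped rectified linear function with $n_r+1$ levels. The error bound is independent of the number and order of the inputs.

In this work, we proved that local gate fields can shift arbitrary data through weak, uneven pinning sites, with a wire current far below the critical value or with none. The next steps are to bound thermal fault rates and to find the operating margins at strong pinning and short pitch.

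\end{document}
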